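\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cc}{\mathcal C}
\newcommand{\cb}{\mathcal B}
\newcommand{\ep}{\epsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\title{A short proof of stochastic stability\\ for non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alves and Ara\'ujo that a non-uniformly expanding map, with or without a critical set, is stochastically stable when the first hyperbolic time has uniform $L^1$-tail. All the geometry is contained in one differential inequality for a number computed by an affine recursion along the orbit. The proof gives convergence of the densities in $L^1$ at no extra cost. We also reprove their necessary condition for stability and their results on the number of physical measures.
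\end{abstract}

\section{Introduction}

The long-term statistics of a chaotic map are described by its SRB measures. If a small random error is made at each iteration, the statistics are described by other measures, and one asks whether these approach the SRB measures as the errors shrink. This is the problem of stochastic stability.

The uniformly hyperbolic case is treated in the work of Kifer \cite{Ki2} and Young \cite{Yo}. Beyond that case, we mention Baladi and Viana \cite{BaV} and Shen \cite{Sh} for interval maps, and Benedicks and Viana \cite{BeV} for H\'enon-like maps. For the non-uniformly expanding maps of Alves, Bonatti and Viana \cite{ABV}, in any dimension, the basic theorem is due to Alves and Ara\'ujo \cite{AA}: stability holds if the first hyperbolic time of the random orbits is uniformly integrable. Their proof obtains hyperbolic times from the Pliss lemma, builds contracting inverse branches at those times by induction, and bounds their distortion. It also analyses the stationary measures through minimal invariant domains. Alves and Vilarinho \cite{AVi} later obtained convergence of densities in $L^1$ by constructing random Gibbs--Markov maps, assuming transitivity and a polynomial tail estimate. Ara\'ujo, Pacifico and Pinheiro \cite{APP} apply the criterion of \cite{AA} to perturbations adapted to the map.

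In this work we replace these constructions by the recursion
\[
K_{n+1}=\|Df_{t_{n+1}}(x_n)^{-1}\|\,\big(K_n+w(x_n)\big),
\]
where $(x_n)$ is a random orbit and $w$ is a negative power of the distance to the critical set. The key observation is that $1/K_n$ varies at most twice as fast as the endpoint $x_n$. This gives a Harnack inequality for the images of a smooth density, with constants that do not depend on the density. The tail hypothesis says that $K_n$ is seldom large. Together, these facts put all physical measures uniformly close to a finite-dimensional space of densities, and the theorem follows. We obtain $L^1$ convergence under the original hypotheses of \cite{AA}, a statement we have not found in the literature.

Several ingredients have precedents. In dimension one, $K_n$ is essentially the distortion sum used by Tsujii \cite{Ts} and Shen \cite{Sh}, divided by the derivative of the $n$th iterate. The recursion is the familiar one for log-Lipschitz constants in the method of invariant cones \cite{Li}, here run along a single orbit. The decomposition of an orbit at its last good time is taken from \cite[Section 5]{AA}, where it is done with hyperbolic times. Attraction of densities to a compact set is the idea of constrictivity of Lasota, Li and Yorke \cite{LLY}.

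\subsection{Statement of results}

Let $M$ be a compact Riemannian manifold without boundary (for trapping regions see Section~\ref{s.app}), let $m$ be its normalized volume, and let $f:M\to M$ be a $C^2$ map. The \emph{basin} of an invariant probability $\mu$ consists of the points $x$ such that $\frac1n\sum_{j<n}\delta_{f^j(x)}\to\mu$ in the weak$^*$ topology. If the basin has positive volume, $\mu$ is an \emph{SRB measure}.

A \emph{random perturbation} of $f$ is given by a continuous map $t\mapsto f_t$ from a metric space $T$ to $C^2(M,M)$, with $f_{t^*}=f$, and by probabilities $\theta_\ep$ on $T$ whose supports are compact and decrease to $\{t^*\}$ as $\ep\downarrow0$. We only consider $0<\ep\le\ep_0$ for a small $\ep_0$, and take $T=\supp\theta_{\ep_0}$. Put $\PP_\ep=\theta_\ep^\NN$. For $\omega=(t_1,t_2,\dots)\in T^\NN$ and $x\in M$ write
\[
f^n_\omega=f_{t_n}\circ\dots\circ f_{t_1},\qquad x_n=f^n_\omega(x),\qquad
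e_n(\omega,x)=\frac1n\sum_{j=0}^{n-1}\delta_{x_j}.
\]
The \emph{basin} $\cb(\mu^\ep)$ of a probability $\mu^\ep$ at noise level $\ep$ is the set of $x$ such that $e_n(\omega,x)\to\mu^\ep$ for $\PP_\ep$-almost every $\omega$. We call $\mu^\ep$ \emph{physical} if $m(\cb(\mu^\ep))>0$. In that case dominated convergence gives
\begin{equation}\label{e.basin}
\mu^\ep=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\int (f^j_\omega)_*(g\,m)\,d\PP_\ep(\omega),
\qquad g=\frac{1_{\cb(\mu^\ep)}}{m(\cb(\mu^\ep))},
\end{equation}
in the weak$^*$ topology.

The map $f$ is \emph{stochastically stable} if every weak$^*$ limit of physical measures $\mu^{\ep_k}$, with $\ep_k\to0$, is a convex combination of SRB measures. It is \emph{strongly stochastically stable} if, moreover, all these measures are absolutely continuous and the densities converge in $L^1(m)$ along every such convergent sequence.

The perturbation is \emph{nondegenerate} if for each $\ep$ there are $n_0\ge1$ and $\xi>0$ such that, for every $x\in M$,
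\begin{itemize}
\item[(N1)] the set $\{f^{n_0}_\omega(x):\omega\in(\supp\theta_\ep)^\NN\}$ contains a ball of radius $\xi$;
\item[(N2)] the distribution of $f^{n_0}_\omega(x)$ under $\PP_\ep$ is absolutely continuous.
\end{itemize}
These conditions follow from the standing assumptions of \cite{AA}. We assume them only where we say so. The theorems below carry the same letters as in the arXiv version of \cite{AA}.

\subsubsection{Local diffeomorphisms}

The map $f$ is \emph{non-uniformly expanding} if, for some $c>0$,
\begin{equation}\label{e.nue}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\|Df(f^j(x))^{-1}\|\le-c
\quad\text{for $m$-almost every $x$.}
\end{equation}
A local diffeomorphism satisfying \eqref{e.nue} has the following property \cite{ABV}.
\begin{itemize}
\item[(P)] \emph{There are finitely many SRB measures $\mu_1,\dots,\mu_p$. They are ergodic and absolutely continuous, almost every point lies in one of their basins, and their convex hull contains every absolutely continuous invariant probability.}
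\end{itemize}
This property is quoted in \cite{AA}. We reprove it in Section~\ref{s.number}, so that our arguments depend only on textbook results.

\begin{maintheorem}\label{t.A}
Consider a nondegenerate perturbation of a non-uniformly expanding $C^2$ local diffeomorphism $f$. There is $1\le l\le p$ such that, for every small $\ep$, there are exactly $l$ physical measures $\mu^\ep_1,\dots,\mu^\ep_l$. Moreover:
\begin{enumerate}
\item for every $x\in M$ and $\PP_\ep$-almost every $\omega$, the sequence $e_n(\omega,x)$ converges to one of them;
\item each of them is given by \eqref{e.basin};
\item $l=1$ if $f$ is transitive.
\end{enumerate}
\end{maintheorem}

We call $f$ \emph{non-uniformly expanding for random orbits} if there is $c>0$ such that, for all small $\ep$, the inequality in \eqref{e.nue} holds $\PP_\ep\times m$-almost everywhere with $x_j$ in place of $f^j(x)$.

Fix $0<\alpha<1$. An integer $n\ge1$ is a \emph{hyperbolic time} for $(\omega,x)$ if
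\begin{equation}\label{e.ht1}
\prod_{j=n-i}^{n-1}\|Df_{t_{j+1}}(x_j)^{-1}\|\le\alpha^i\qquad\text{for }1\le i\le n.
\end{equation}
Let $h(\omega,x)\in\{1,2,\dots,\infty\}$ be the first hyperbolic time. We say that $h$ has \emph{uniform $L^1$-tail} if
\begin{equation}\label{e.tail}
\tau_N:=\sup_{0<\ep\le\ep_0}\int_{\{h>N\}}h\,d(\PP_\ep\times m)\longrightarrow0
\quad\text{as }N\to\infty.
\end{equation}
One may also state \eqref{e.ht1} with $Df$ in place of $Df_{t_{j+1}}$. For small $\ep_0$ that version implies \eqref{e.ht1} with $\sqrt\alpha$ in place of $\alpha$, so it is covered as well.

\begin{maintheorem}\label{t.B}
Let $f$ be a non-uniformly expanding $C^2$ local diffeomorphism.
\begin{enumerate}
\item If $f$ is stochastically stable under a nondegenerate perturbation, then it is non-uniformly expanding for random orbits.
\item If $h$ has uniform $L^1$-tail, then $f$ is strongly stochastically stable.
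\end{enumerate}
\end{maintheorem}

\subsubsection{Maps with critical sets}

Now let $f$ be a local diffeomorphism only outside a compact set $\cc$ with $m(\cc)=0$. We say that $f$ \emph{behaves like a power of the distance} to $\cc$ if there are $L>1$ and $\beta>0$ such that
\begin{itemize}
\item[(S1)] $\|Df(x)\|$ and $\|Df(x)^{-1}\|$ are at most $L\dist(x,\cc)^{-\beta}$;
\item[(S2)] $\big|\log\|Df(x)^{-1}\|-\log\|Df(y)^{-1}\|\big|\le L\dist(x,y)\dist(x,\cc)^{-\beta}$;
\item[(S3)] $\big|\log|\det Df(x)|-\log|\det Df(y)|\big|\le L\dist(x,y)\dist(x,\cc)^{-\beta}$,
\end{itemize}
whenever $x\notin\cc$ and $\dist(x,y)<\dist(x,\cc)/2$. In this setting \cite{AA} requires $Df_t=Df$ outside $\cc$. We need only the consequence that \emph{every $f_t$ satisfies} (S1)--(S3) \emph{with the same $\cc$, $L$ and $\beta$}, and we assume this from now on.

For $0<\delta<1$, let $\dist_\delta(x,\cc)$ equal $\dist(x,\cc)$ if this is less than $\delta$, and $1$ otherwise. The orbits of $f$ have \emph{slow approximation} to $\cc$ if for each $\gamma>0$ there is such a $\delta$ with
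\begin{equation}\label{e.slow}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}-\log\dist_\delta(f^j(x),\cc)\le\gamma
\quad\text{for $m$-almost every $x$.}
\end{equation}
Under \eqref{e.nue} and \eqref{e.slow}, property (P) again holds.

\begin{maintheorem}\label{t.C}
Let $f$ be a non-uniformly expanding $C^2$ map that behaves like a power of the distance to $\cc$ and whose orbits have slow approximation to $\cc$. The conclusions of Theorem~\ref{t.A} hold for every nondegenerate perturbation of $f$.
\end{maintheorem}

Fix $\alpha,\delta\in(0,1)$ and $0<b<\min\{1/2,1/(2\beta)\}$. A \emph{hyperbolic time} $n$ is now required to satisfy both \eqref{e.ht1} and
\begin{equation}\label{e.ht2}
\dist_\delta(x_{n-i},\cc)\ge\alpha^{bi}\qquad\text{for }1\le i\le n.
\end{equation}
The function $h$ and condition \eqref{e.tail} are defined accordingly. The main theorem is the following.

\begin{maintheorem}\label{t.D}
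Let $f$ be as in Theorem~\ref{t.C}. If $h$ has uniform $L^1$-tail, then $f$ is strongly stochastically stable.
\end{maintheorem}

In \cite{AA}, Theorems \ref{t.B}(2), \ref{t.C} and \ref{t.D} also assume non-uniform expansion for random orbits, and the last two assume slow approximation for random orbits. We do not need these hypotheses.

The proof of Theorems \ref{t.B}(2) and \ref{t.D} consists of Section~\ref{s.dist} and Subsection~\ref{ss.suff}, with (P) used in its last line. Sections \ref{s.stat} and \ref{s.number} prove (P) and Theorems \ref{t.A} and \ref{t.C}.

\section{Distortion bounds}\label{s.dist}

We treat both settings together. For a local diffeomorphism take $\cc=\emptyset$, $\beta=1$, $b=1/4$, and let all distances to $\cc$ equal $1$. Put
\[
\kappa=\max\{1,\beta\},\qquad w(x)=W\min\{1,\dist(x,\cc)\}^{-\kappa}.
\]
If the constant $W\ge1$ is large enough, the following holds for all $t\in T$.
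\begin{itemize}
\item[(W)] \emph{On $M\setminus\cc$ we have $\|Df_t^{-1}\|\le w$. The functions $\log\|Df_t^{-1}\|$, $\log|\det Df_t|$ and $\log w$ are locally Lipschitz there, with pointwise Lipschitz constant at most $w(x)$ at each point $x$.}
\end{itemize}
For $\cc\ne\emptyset$ this follows from (S1)--(S3) with $W=\max\{L,\kappa\}$. For $\cc=\emptyset$ it holds because the $f_t$ form a $C^2$-compact family of local diffeomorphisms when $\ep_0$ is small. We also record that
\begin{equation}\label{e.w}
w\le W\delta^{-\kappa}\dist_\delta(\cdot,\cc)^{-\kappa}\qquad\text{for every }0<\delta<1.
\end{equation}
Fix $\Lambda\ge2$ with $\|Df_t\|\le\Lambda$ for all $t$. Each $f_t$ is a local diffeomorphism off a null set, so preimages of null sets are null. In particular, for each $\omega$, almost every orbit avoids $\cc$.

By a \emph{smooth density} we mean a smooth function $g>0$ with $\int g\,dm=1$. Given $g$ and $(\omega,x)$, write $a_j=\|Df_{t_{j+1}}(x_j)^{-1}\|$ and $w_j=w(x_j)$, and define
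\begin{equation}\label{e.rec}
K_0=1+\max|\nabla\log g|,\qquad K_{j+1}=a_j(K_j+w_j).
\end{equation}
If $x_j\in\cc$, we set $K_n=\infty$ for all $n>j$. For fixed $n$, and with $A_j=a_j\cdots a_{n-1}$,
\begin{equation}\label{e.sum}
K_n=K_0A_0+\sum_{j=0}^{n-1}w_jA_j .
\end{equation}
Since $A_j\ge\Lambda^{-n}$, we have $K_n\to\infty$ when some $x_j$ with $j<n$ approaches $\cc$. So, for fixed $\omega$, each set $\{K_n\le R\}$ is a compact subset of the open set $U=\{K_n<\infty\}$, on which $f^n_\omega$ is a local diffeomorphism.

Let $\rho=g/|\det Df^n_\omega|$ on $U$. The images under $f^n_\omega$ of $g\,m$ and of its restriction to $\{K_n\le R\}$ have densities
\[
v(y)=\sum_{x\in U,\ f^n_\omega(x)=y}\rho(x)
\qquad\text{and}\qquad
v_R(y)=\sum_{K_n(x)\le R,\ f^n_\omega(x)=y}\rho(x).
\]

\begin{Proposition}\label{p.harnack}
For all $g$, $\omega$, $n\ge0$ and $R>0$,
\[
v_R(y)\le e^{2Rs}\,v(z)\qquad\text{whenever }\dist(y,z)<s\le\frac1{4R}.
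\]
\end{Proposition}

\begin{proof}
Join $y$ to $z$ by a smooth curve of unit speed and length less than $s$. Take a preimage $x$ of $y$ with $K_n(x)\le R$. Lift the curve by $f^n_\omega$, starting at $x$ and continuing inside $U$ for as long as possible. Primes will denote derivatives along the lift. They exist almost everywhere, because the functions involved are locally Lipschitz.

The point $x_n$ moves with unit speed, so $x_j$ moves with speed at most $A_j$. By (W),
\[
|(\log a_j)'|,\quad |(\log w_j)'|,\quad \big|\big(\log|\det Df_{t_{j+1}}(x_j)|\big)'\big|\ \le\ w_jA_j,
\]
and also $|(\log g(x_0))'|\le K_0A_0$. Adding these bounds and using \eqref{e.sum}, we get
\[
|(\log\rho)'|\le K_n,\qquad |(\log A_j)'|\le K_n,\qquad |(\log w_j)'|\le K_n.
\]
Thus every summand in \eqref{e.sum} has logarithmic derivative at most $2K_n$ in absolute value. Hence $|K_n'|\le2K_n^2$, that is,
\[
|(1/K_n)'|\le2 .
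\]
It follows that $1/K_n\ge1/R-2s\ge1/(2R)$ along the lift. So the lift stays in the compact set $\{K_n\le2R\}\subset U$ and has speed at most $A_0\le2R$. It therefore extends over the whole curve and ends at a preimage $x^*\in U$ of $z$. Since $|(\log\rho)'|\le2R$, we have $\rho(x)\le e^{2Rs}\rho(x^*)$.

Two lifts by a local diffeomorphism with a common endpoint coincide, so $x\mapsto x^*$ is injective. Summing over $x$ finishes the proof.
\end{proof}

\begin{Corollary}\label{c.bound}
We have $v_R\le C(R)$, where $C(R)$ does not depend on $g$, $\omega$ or $n$.
\end{Corollary}

\begin{proof}
Take $s=1/(4R)$ and integrate over $z$ in the ball $B(y,s)$. As $\int v\,dm=1$, we may take $C(R)=e^{1/2}/\inf_y m(B(y,s))$.
\end{proof}

Hyperbolic times enter only through the next lemma. Let $\sigma$ be the shift on $T^\NN$, and let $F(\omega,x)=(\sigma\omega,f_{t_1}(x))$.

\begin{Lemma}\label{l.hyp}
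There are constants $R_0,R_1,R_2,\dots$, independent of $g$ and $\ep$, with the following properties. Call a time $j\ge0$ \emph{good} for $(\omega,x)$ if $K_j\le R_0$, and write $k=h(F^j(\omega,x))$.
\begin{enumerate}
\item If $j$ is good and $k<\infty$, then $j+k$ is good.
\item If $j$ is good and $k\le N$, then $K_n\le R_N$ for $j\le n\le j+k$.
\item If $h<\infty$ holds $\PP_\ep\times m$-almost everywhere, then almost every $(\omega,x)$ has a good time.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $k<\infty$. By \eqref{e.ht2}, \eqref{e.w} and $b\kappa<1/2$,
\begin{equation}\label{e.wi}
w_{j+k-i}\le W\delta^{-\kappa}\alpha^{-i/2}\qquad\text{for }1\le i\le k.
\end{equation}
Iterating \eqref{e.rec} from time $j$ and using \eqref{e.ht1}, we obtain
\begin{equation}\label{e.contract}
K_{j+k}\le\alpha K_j+D,\qquad\text{where }D=W\delta^{-\kappa}\sum_{i\ge1}\alpha^{i/2}.
\end{equation}
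Item 1 follows with $R_0=2D/(1-\alpha)$.

If $k\le N$, then (W) and \eqref{e.wi} bound $a_n$ and $w_n$ by $W_N=W\delta^{-\kappa}\alpha^{-N/2}$ for $j\le n<j+k$. So item 2 holds with $R_N$ the image of $R_0$ under $N$ iterates of $K\mapsto W_N(K+W_N)$.

For item 3, preimages of $\PP_\ep\times m$-null sets under $F$ are null. Hence, almost everywhere, $h\circ F^j<\infty$ for all $j$. Applying \eqref{e.contract} repeatedly from $j=0$ gives $\liminf_n K_n\le D/(1-\alpha)<R_0$.
\end{proof}

\section{Stationary measures}\label{s.stat}

In this section the perturbation is nondegenerate and $\ep$ is fixed. The result is essentially due to Ara\'ujo \cite{Ar}; see also \cite{BNNT} for an approach by Markov operators. We give a direct proof.

Let $Q\vfi(x)=\int\vfi(f_t(x))\,d\theta_\ep(t)$. The operator $Q$ preserves continuity. A probability $\mu$ is \emph{stationary} if $\int Q\vfi\,d\mu=\int\vfi\,d\mu$ for all continuous $\vfi$, and \emph{ergodic} if moreover $\PP_\ep\times\mu$ is ergodic for $F$. A set $S$ is \emph{$\ep$-invariant} if $f_t(S)\subset S$ for all $t\in\supp\theta_\ep$.

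We use two standard facts \cite[Chapter I]{Ki1}: the support of a stationary measure is $\ep$-invariant, and every nonempty compact $\ep$-invariant set carries an ergodic stationary measure. By (N1), every nonempty $\ep$-invariant set contains a ball of radius $\xi$. By (N2), every stationary measure is absolutely continuous.

\begin{Proposition}\label{p.stat}
There are finitely many ergodic stationary measures. Their supports are pairwise disjoint, and they are exactly the physical measures. For every $x$ and $\PP_\ep$-almost every $\omega$, the sequence $e_n(\omega,x)$ converges to one of them.
\end{Proposition}

\begin{proof}
For an ergodic stationary measure $\mu$, let
\[
\pi_\mu(x)=\PP_\ep\{\omega:e_n(\omega,x)\to\mu\}.
\]
Then $Q\pi_\mu=\pi_\mu$, and $\pi_\mu=1$ holds $\mu$-almost everywhere by Birkhoff's theorem. Since $\mu\ll m$, the measure $\mu$ is physical.

Choose continuous functions $0\le\vfi_k\le1$ converging to $\pi_\mu$ at $m$-almost every point. By (N2), the continuous functions $Q^{n_0}\vfi_k$ converge to $Q^{n_0}\pi_\mu=\pi_\mu$ at \emph{every} point. By Baire's theorem, the continuity points of $\pi_\mu$ form a residual set. At each continuity point in $\supp\mu$ we have $\pi_\mu=1$.

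Suppose that the supports of two distinct ergodic measures $\mu,\mu'$ meet. Their intersection is $\ep$-invariant, so it contains a ball, and hence a common continuity point of $\pi_\mu$ and $\pi_{\mu'}$. This contradicts $\pi_\mu+\pi_{\mu'}\le1$. The supports are therefore disjoint. Each contains a ball of radius $\xi$, so there are finitely many.

Let $\pi=\sum_\mu\pi_\mu$, and let $V$ be the interior of $\{\pi>1/2\}$. Each support contains a continuity point of its $\pi_\mu$, and so meets $V$. The points $x$ such that $f^n_\omega(x)\notin V$ for all $n\ge0$ and all $\omega\in(\supp\theta_\ep)^\NN$ form a compact $\ep$-invariant set. This set carries no ergodic stationary measure, so it is empty. Thus the lower semicontinuous function $\sup_nQ^n1_V$ is everywhere positive. Since $\pi=Q^n\pi\ge\frac12Q^n1_V$ for all $n$, compactness gives $\inf\pi>0$.

Fix $x$, and let $E$ be the event that $e_n(\omega,x)$ converges to an ergodic stationary measure. Its conditional probability given $t_1,\dots,t_n$ is $\pi(x_n)$. By the martingale convergence theorem, $\pi(x_n)\to1_E$ almost surely. As $\inf\pi>0$, we get $\PP_\ep(E)=1$. In particular, there are no other physical measures.
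\end{proof}

\section{The number of physical measures}\label{s.number}

We first prove (P), using Section~\ref{s.dist} with the constant sequence $\omega=(t^*,t^*,\dots)$. The following drift estimate takes the place of the Pliss lemma.

\begin{Lemma}\label{l.freq}
Assume \eqref{e.nue} and \eqref{e.slow}. There are $R,\zeta>0$ such that, for every smooth density $g$ and almost every $x$,
\[
\liminf_{n\to\infty}\frac1n\,\#\{1\le j\le n:K_j\le R\}\ge\zeta .
\]
\end{Lemma}

\begin{proof}
Choose $\delta$ in \eqref{e.slow} for $\gamma=c/(4\kappa)$, and then $R$ with $W\delta^{-\kappa}/R\le c/4$. By \eqref{e.w},
\[
u_j:=\log a_j+\log(1+w_j/R)\le\log a_j+c/4-\kappa\log\dist_\delta(x_j,\cc).
\]
Hence $\limsup\frac1n\sum_{j<n}u_j\le-c/2$ almost everywhere. Put $V_j=\log\max\{K_j,R\}$. We claim that
\[
V_{j+1}\le V_j+u_j+(\log\Lambda)\,1_{\{K_{j+1}\le R\}}.
\]
If $K_{j+1}>R$, this follows from \eqref{e.rec}. Otherwise $V_{j+1}\le V_j$, and $u_j\ge-\log\Lambda$. Sum over $j<n$ and use $V_n\ge\log R$. This gives the lemma with $\zeta=c/(2\log\Lambda)$.
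\end{proof}

\begin{proof}[Proof of property {\rm(P)}]
Let $A=f^{-1}(A)$ be a Borel set with $m(A)>0$. Choose a smooth density with $\int_Ag\,dm\ge1/2$, and consider
\[
\lambda_n=\frac1n\sum_{j=1}^nf^j_*(g\,m),\qquad
\nu_n=\frac1n\sum_{j=1}^nf^j_*\big(1_{A\cap\{K_j\le R\}}\,g\,m\big).
\]
Pass to weak$^*$ limits $\lambda$ and $\nu$ along a common subsequence. Then $\lambda$ is invariant and $\nu\le\lambda$. Corollary~\ref{c.bound} gives $\nu\le C(R)1_A\,m$, while Lemma~\ref{l.freq} and Fatou's lemma give $\nu(M)\ge\zeta/2$. Hence $m(A)\ge\zeta/(2C(R))$, and the absolutely continuous part $\lambda_{ac}$ of $\lambda$ gives positive mass to $A$.

The measure $f_*\lambda_{ac}$ is absolutely continuous and at most $\lambda$, so it is at most $\lambda_{ac}$. The two have the same mass, so they are equal. Restricting $\lambda_{ac}$ to $A$ and normalizing, we get an absolutely continuous invariant probability carried by $A$.

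By the lower bound on $m(A)$, there is a partition of $M$ into the largest possible number of such sets, say $A_1,\dots,A_p$. Let $\mu_i$ be the probability just constructed on $A_i$. By maximality, every Borel subset of $A_i$ equal to its own preimage has zero or full volume in $A_i$. So $\mu_i$ is ergodic, and its basin contains almost every point of $A_i$. Finally, if $\mu\ll m$ is an invariant probability and $\vfi$ is continuous, then
\[
\int\vfi\,d\mu=\int\frac1n\sum_{j=0}^{n-1}\vfi\circ f^j\,d\mu\longrightarrow\sum_{i=1}^p\mu(A_i)\int\vfi\,d\mu_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.A} and \ref{t.C}]
Items 1 and 2 are Proposition~\ref{p.stat} and formula \eqref{e.basin}. Let $l(\ep)$ be the number of physical measures. Their supports are disjoint compact sets with nonempty interior. They are forward invariant under $f$, because $t^*\in\supp\theta_\ep$. If $f$ is transitive, each of them is all of $M$, and $l(\ep)=1$.

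In general, each support meets the basin of some SRB measure, and so contains the support of that measure. Hence $l(\ep)\le p$. For $\ep'<\ep$, each support is $\ep'$-invariant and so carries a physical measure of level $\ep'$. Hence $l(\ep')\ge l(\ep)$. Being monotone and bounded, the integer $l(\ep)$ is constant for small $\ep$.
\end{proof}

\section{Stochastic stability}\label{s.stab}

\subsection{The necessary condition}

\begin{proof}[Proof of Theorem~\ref{t.B}(1)]
The function $\vfi=\log\|Df^{-1}\|$ is continuous. By \eqref{e.nue}, its integral is at most $-c$ for every SRB measure, and so for every convex combination of them. By stability and weak$^*$ compactness, $\int\vfi\,d\mu^\ep\le-c/2$ for all physical measures once $\ep$ is small. By Proposition~\ref{p.stat}, the averages of $\vfi$ along almost every random orbit converge to one of these integrals.
\end{proof}

\subsection{The sufficient condition}\label{ss.suff}

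Assume \eqref{e.tail}, and put $C_0=C(R_0)$.

\begin{Proposition}\label{p.tight}
For every $N\ge1$, every $\ep\le\ep_0$ and every smooth density $g$,
\[
\limsup_{n\to\infty}\,(\PP_\ep\times g\,m)\{K_n>R_N\}\le C_0\,\tau_N .
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{l.hyp}(3), the probability of having no good time in $[0,n]$ tends to zero. Suppose that $K_n>R_N$ and that $j$ is the last good time in $[0,n]$. Then $h\circ F^j>n-j$ by Lemma~\ref{l.hyp}(1), and so $h\circ F^j>N$ by Lemma~\ref{l.hyp}(2). In other words,
\[
F^j(\omega,x)\in E_{n-j},\qquad\text{where }E_k=\{h>\max\{k,N\}\}.
\]
Apply Corollary~\ref{c.bound} at time $j$ for each $\omega$, and integrate using the shift invariance of $\PP_\ep$. This gives
\[
(\PP_\ep\times g\,m)\{K_j\le R_0\text{ and }F^j\in E_{n-j}\}\le C_0\,(\PP_\ep\times m)(E_{n-j}).
\]
Now sum over $0\le j\le n$, noting that $\sum_{k\ge0}1_{E_k}=h\,1_{\{h>N\}}$.
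\end{proof}

\begin{proof}[Proof of Theorems \ref{t.B}(2) and \ref{t.D}]
Given $\eta>0$, choose $N$ with $C_0\tau_N\le\eta$. Put $R=R_N$, and choose $0<s\le1/(4R)$ with $e^{2Rs}\le1+\eta$. Take a finite partition of unity by nonzero continuous functions $\psi_i\ge0$ whose supports have diameter less than $s$. For a measure $\lambda$ define
\[
\Pi\lambda=\sum_i\frac{\int\psi_i\,d\lambda}{\int\psi_i\,dm}\;\psi_i\,m,
\qquad \Delta(\lambda)=\|\lambda-\Pi\lambda\|,
\]
where $\|\cdot\|$ is the total variation norm. We identify absolutely continuous measures with their densities. The linear map $\Pi$ sends probabilities to absolutely continuous probabilities, does not increase the norm, and turns weak$^*$ convergence into norm convergence. So $\Delta$ is convex, $2$-Lipschitz for the norm, and weak$^*$ lower semicontinuous. We claim that
\begin{equation}\label{e.main}
\Delta(\mu^\ep)\le4\eta\qquad\text{for every physical measure $\mu^\ep$ with $\ep\le\ep_0$.}
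\end{equation}

Fix a smooth density $g$, a sequence $\omega$ and a time $n$, and let $v,v_R$ be as in Section~\ref{s.dist}. For $y\in\supp\psi_i$, averaging Proposition~\ref{p.harnack} over $z$ with weight $\psi_i$ gives
\[
v_R(y)\le(1+\eta)\frac{\int\psi_iv\,dm}{\int\psi_i\,dm}.
\]
Multiplying by $\psi_i(y)$ and adding, we get $v_R\le(1+\eta)\Pi v$. Hence $v-\Pi v\le(v-v_R)+\eta\,\Pi v$. Since $v-\Pi v$ has integral zero,
\[
\Delta(v)=2\int(v-\Pi v)^+\,dm\le2\int_{\{K_n>R\}}g\,dm+2\eta .
\]
Integrate over $\omega$ and apply Proposition~\ref{p.tight}. The measures $\lambda^g_n=\int(f^n_\omega)_*(g\,m)\,d\PP_\ep(\omega)$ then satisfy
\[
\limsup_{n\to\infty}\Delta(\lambda_n^g)\le4\eta .
\]
This inequality extends to every probability density $g$, because smooth densities are $L^1$-dense among these and $\|\lambda_n^g-\lambda_n^{\tilde g}\|\le\|g-\tilde g\|_1$. Taking $g$ as in \eqref{e.basin}, and using convexity and lower semicontinuity, we obtain \eqref{e.main}.

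Now let $\mu^{\ep_k}\to\mu$ in the weak$^*$ topology, with $\ep_k\to0$. Then $\Delta(\mu)\le4\eta$ as well, and
\[
\limsup_{k\to\infty}\|\mu^{\ep_k}-\mu\|\le8\eta+\lim_{k\to\infty}\|\Pi\mu^{\ep_k}-\Pi\mu\|=8\eta .
\]
Since $\eta$ is arbitrary, $\mu^{\ep_k}\to\mu$ in norm. Also, $\mu$ and all the $\mu^\ep$ are norm limits of absolutely continuous measures, and so are absolutely continuous.

Finally, for continuous $\vfi$, averaging $\vfi(f(x_j))-\vfi(x_{j+1})$ along a typical random orbit from $\cb(\mu^\ep)$ gives
\[
\Big|\int(\vfi\circ f-\vfi)\,d\mu^\ep\Big|\le\sup_{t\in\supp\theta_\ep}\|\vfi\circ f-\vfi\circ f_t\|_\infty ,
\]
which tends to zero with $\ep$. So $\mu$ is $f$-invariant, and by (P) it is a convex combination of SRB measures.
\end{proof}

\section{Applications}\label{s.app}

Condition \eqref{e.tail} is checked in \cite[Section 6]{AA} for an open class of local diffeomorphisms from \cite{ABV} and for the maps of Viana \cite{V}. We do not repeat these estimates. Combined with them, Theorems \ref{t.B} and \ref{t.D} give the $L^1$ convergence that \cite{AVi} obtains for these examples by inducing.

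Viana maps act on a trapping region, so we indicate how to allow a boundary. Suppose that $M$ is compact with boundary and that every $f_t$ maps $M$ into its interior. In \eqref{e.rec}, replace the constant $K_0$ by the function
\[
K_0(x)=\frac{1+\max|\nabla\log g|}{\min\{1,\dist(x,\partial M)\}} .
\]
The pointwise Lipschitz constant of $\log K_0$ is at most $K_0$. So, in the proof of Proposition~\ref{p.harnack}, the first summand of \eqref{e.sum} still has logarithmic derivative at most $2K_n$ in absolute value. The set $\{K_n\le2R\}$ is now a compact subset of the interior, so the lifts never reach the boundary. The rest of the paper uses only that $K_0$ is finite almost everywhere, and needs no change.

\end{document}
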